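\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gl}{{\mathfrak l}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\go}{{\mathfrak o}}
\newcommand{\gp}{{\mathfrak p}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Farber--Levine pairings of twist-spun and fibered $2$-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which Farber--Levine pairings occur on the torsion of the Alexander module of a twist-spun $2$-knot. The only obstructions are cyclotomic ideal classes. We also show that some pairings occur for no fibered $2$-knot.
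\end{abstract}

\section*{Introduction}

In 1977 Levine \cite{Le2} characterized the Alexander modules of knotted spheres, with one exception: the $\bZ$-torsion submodule of the first module. For a $2$-knot $K\subset S^4$ this submodule $T(K)$ is finite, and Farber \cite{Fa} and Levine showed that it carries a nonsingular symmetric pairing $b_K$, invariant under the meridian $t$. Levine realized the analogous pairings for knots of higher even dimension. His construction does not apply to $2$-knots, and this left the following question.
\[
\mbox{\em Which pairings occur as $(T(K),b_K)$?}
\]

The main source of examples is Zeeman's twist spinning \cite{Ze}, for which $b_K$ is the linking form of a cyclic branched cover of a classical knot. For instance, the $2$-twist spins of sums of $2$-bridge knots give all the pairings with $t=-1$. Davis \cite{Da} showed that the homology of a branched cover of prime power degree is subject to an ideal class condition, and Strickland \cite{St} studied which high dimensional simple knots with finite module are twist spins. In these works the relevant homology is finite. Here we prescribe the whole torsion submodule with its pairing, and allow the cover to have positive first Betti number.

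We prove that for an arbitrary pairing $(T,b)$,
\[
\begin{array}{c}(T,b)\mbox{ is the pairing}\\ \mbox{of a twist spin}\end{array}
\Longleftrightarrow
\begin{array}{c}\mbox{for each prime power $q$ dividing the order of $t$, the order}\\
\mbox{ideal of $T/(t^q-1)T$ is generated by a knot polynomial.}\end{array}
\]
The criterion does not involve $b$, and it puts no restriction on the exponent of $T$ or on the Jordan blocks of $t$. It implies that a pairing is realized by a smooth fibered knot in $S^4$ whenever $t$ has no eigenvalue of prime power order greater than $151$. This includes every pairing with $|T|<156^2$.

We also show that the ideal classes obstruct all fibered knots, whatever their monodromy. There are pairings on $(\bZ/p)^2$, with $t$ of order $163$, that occur for no fibered $2$-knot. We do not know whether they occur for non-fibered knots, so the question above is not settled in full.

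Our strategy is to present $(T,b)$ as the discriminant form of a lattice with an isometry of finite order, as Wall \cite{Wa} did for forms without an isometry. To come from a knot, the lattice must have few generators. Over $\bZ_p$ a minimal permutation resolution of $T$ provides such a lattice. We then add standard unimodular summands and assemble the local lattices one character at a time. Local-global arguments of this kind are familiar in the study of isometries of lattices; see \cite{BT}. What remains is the class of a projective module, and the hypothesis lets us cancel it.

\bigskip

\noindent{\bf Notation and terminology.}
We set $\Lambda=\bZ[t,t^{-1}]$, with involution $\bar t=t^{-1}$, and $R_r=\Lambda/(t^r-1)$. For a $\Lambda$-module $E$ we set
\[
E_r=E/(t^r-1)E .
\]
Prime powers are greater than $1$. We write $q\,\|\,r$ if $q$ is a prime power dividing $r$ and coprime to $r/q$. The $d$-th cyclotomic polynomial is $\Phi_d$, and $\zeta_d$ is one of its roots. Recall that $\Phi_d(1)=1$ unless $d$ is $1$ or a prime power. A {\em knot polynomial} is an element $\Delta\in\Lambda$ with $\bar\Delta=\Delta$ and $\Delta(1)=1$.

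A {\em Farber--Levine pairing} $(T,b)$ is a finite $\Lambda$-module $T$ on which $t-1$ is invertible, with a nonsingular symmetric form $b:T\times T\to\bQ/\bZ$ such that $b(tx,ty)=b(x,y)$. Its $p$-primary part is $T^{(p)}$. The {\em eigenvalues} of $t$ are its images in the fields $\Lambda/\gm$ that occur as composition factors of $T$.

\section{Torsion pairings and cyclotomic ideals}

\subsection{Twist spins}

We will use the following classical facts. Here $\Sigma_r(J)$ is the $r$-fold cyclic branched cover of a knot $J\subset S^3$.

\medskip
\noindent{\bf (F1)} If $K$ is a fibered $2$-knot with closed fiber $M$ and monodromy $\varphi$, its Alexander module is $H_1(M)$ with $t=\varphi_*$, and $b_K$ is the linking form of $M$ \cite[\S7]{Le2}.

\medskip
\noindent{\bf (F2)} For $r\geq1$, the $r$-twist spin of $J$ is a smooth fibered knot in $S^4$. Its closed fiber is $\Sigma_r(J)$ and its monodromy is the deck transformation \cite{Ze}.

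\medskip
\noindent{\bf (F3)} The Alexander module $A(J)$ has a square presentation whose determinant is a knot polynomial $\Delta_J$, and $H_1(\Sigma_r(J))=A(J)_r$.

\medskip
\noindent{\bf (F4)} Let $B$ be a Hermitian matrix over $\Lambda$ such that $B(1)$ is diagonal with entries $\pm1$. Then $B$ is the equivariant linking matrix of a surgery description of a knot $J$ \cite{Le1,Ro}. Thus $\Sigma_r(J)$ is surgery on a symmetric link in $S^3$ whose linking matrix is $B$ modulo $t^r-1$.

\medskip
Other conventions replace $b$ by $-b$ or $t$ by $t^{-1}$. All our conditions are invariant under these changes.

\subsection{Order ideals}

Let $q=\ell^k$ be a prime power. A finite $R_q$-module $E$ on which $t-1$ is invertible has order prime to $\ell$, and $R_q[1/\ell]$ is a product of Dedekind domains. The {\em order ideal}
\[
\go(E)=\prod_{\gm}\gm^{{\rm length}(E_\gm)}\subset R_q
\]
is therefore invertible. It is multiplicative in short exact sequences. If $E$ has a square presentation, it is generated by the determinant.

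\begin{lemma}\label{lem:order}
Let $E$ be a $\Lambda$-module, finitely generated over $\bZ$, on which $t-1$ is invertible. Let $T$ be its torsion submodule and $\chi$ the characteristic polynomial of $t$ on $E/T$. Then
\[
\go(E_q)=\chi\cdot\go(T_q).
\]
The same holds over $\bZ_p$, provided that $\chi\in\bZ[t]$ and $\chi(1)=\pm1$.
\end{lemma}

\begin{proof}
Since $\chi(1)=\pm1$, no factor of $t^q-1$ divides $\chi$. So $t^q-1$ is injective on $E/T$, and $0\to T_q\to E_q\to(E/T)_q\to0$ is exact. Finally, $E/T$ has a square presentation with determinant $\chi$.
\end{proof}

We need one remark about parity. A symmetric element of $R_r$ is the image of a symmetric Laurent polynomial if and only if $r$ is odd or its coefficient of $t^{r/2}$ is even. For $q$ a power of $2$, let $R_q^+$ be the image of $\bZ_2[t+t^{-1}]$ in $R_q\otimes\bZ_2$. This is a local ring, and every knot polynomial is a unit in it.

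\subsection{Statement of the results}

For a Farber--Levine pairing $(T,b)$ and a prime power $q$, consider the condition
\begin{equation*}
\go(T_q)=\Delta R_q\quad\mbox{for some knot polynomial }\Delta. \tag{$P_q$}
\end{equation*}
Note that $(P_q)$ implies $(P_{q'})$ when $q'$ divides $q$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $(T,b)$ be a Farber--Levine pairing, and let $r>1$ be such that $t^r=1$ on $T$. Then $(T,b)$ is the pairing of the $r$-twist spin of a classical knot if and only if $(P_q)$ holds for every $q\,\|\,r$.

In particular, $(T,b)$ is the pairing of some twist spin if and only if $(P_q)$ holds for every prime power $q$ dividing the order of $t$.
\end{theorem}

\begin{corollary}\label{cor:small}
Let $(T,b)$ be a Farber--Levine pairing.

\noindent{\rm (a)} If no eigenvalue of $t$ has prime power order greater than $151$, then $(T,b)$ is the pairing of a smooth fibered $2$-knot in $S^4$. This holds whenever $|T|<156^2$.

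\noindent{\rm (b)} For some $h\geq1$, the orthogonal sum of $h$ copies of $(T,b)$ is the pairing of such a knot.
\end{corollary}

The corollary is proved in the Appendix. In the other direction we have the following.

\begin{theorem}\label{th:fibered}
Let $K$ be a fibered $2$-knot and let $q$ be a power of a prime $\ell\geq5$. Then the order ideal of the $\bZ[\zeta_q]$-module $T(K)/\Phi_q(t)T(K)$ becomes principal in $\bZ[\zeta_q,1/6]$.

Consequently, for infinitely many primes $p$ there is a Farber--Levine pairing on $(\bZ/p)^2$ that is the pairing of no fibered $2$-knot.
\end{theorem}

\section{Lattices with an isometry of finite order}

In this section and the next we fix $r>1$ and set $R=R_r=\bZ[C]$, where $C=\langle t\rangle$ is cyclic of order $r$.

\subsection{Regular lattices}

A {\em lattice} is an $R$-module $Q$, free of finite rank over $\bZ$, with a nondegenerate $t$-invariant symmetric form $(\ ,\ ):Q\times Q\to\bZ$. Its discriminant form is $D(Q)=Q^\#/Q$, where $Q^\#\subset Q\otimes\bQ$ is the dual lattice. The associated Hermitian form is
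\[
h(x,y)=\sum_{i=0}^{r-1}(x,t^iy)\,t^i\in R .
\]
We use the same terms over $\bZ_p$. A star denotes the dual over $\bZ$ or $\bZ_p$.

Suppose $x_1,\dots,x_N$ generate $Q$. Let $Z$ be the kernel of $R^N\to Q$ and let $B=(h(x_i,x_j))$. Since $B$ represents the composite $R^N\to Q\to Q^*\to(R^N)^*$, there is an exact sequence
\begin{equation}\label{eq:gram}
0\to D(Q)\to\coker B\to Z^*\to0 .
\end{equation}
If $B$ is the linking matrix of a framed link, the torsion linking form of the surgered manifold is $D(Q)$, up to the sign convention.

\begin{definition}
A lattice $Q$ is {\bf regular of rank $n$} if

\noindent{\rm (a)} for every $q\,\|\,r$, the $R_q$-module $Q_q$ is projective of constant rank $n$;

\noindent{\rm (b)} when $r$ is even, $(x,t^{r/2}x)$ is even for all $x\in Q$.
\end{definition}

Orthogonal sums of regular lattices are regular. The function $(x,t^{r/2}x)\bmod2$ is additive and $t$-invariant. So it is enough to check (b) on generators of the completion of $Q$ at the maximal ideal $(2,t-1)$.

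\subsection{From lattices to knots}

\begin{proposition}\label{prop:knot}
Let $Q$ be a regular lattice such that $t-1$ is invertible on $D(Q)$ and $Q_q$ is free for every $q\,\|\,r$. Then $D(Q)$ is the pairing of an $r$-twist spin.
\end{proposition}

\begin{proof}
Let $n$ be the rank of $Q$. Put $\nu_q=(t^q-1)/(t-1)$ and
\[
\Psi=(t-1)\prod_{q\|r}\nu_q,\qquad S=\Lambda/(\Psi).
\]
After multiplication by a power of $t$, the quotient $(t^r-1)/\Psi$ is a knot polynomial $\Phi$. The Hermitian form $\Phi x\bar y$ on $R$ has radical $\Psi R$, so it makes $S$ a lattice. This lattice is regular of rank $1$, with $S_q=R_q$. It is unimodular by (\ref{eq:gram}), because $R/\Phi R$ is torsion free.

Choose a basis of $Q_1\cong\bZ^n$ and lift it to a basis of each $Q_q$. The elements $\nu_q$ are pairwise comaximal in $\Lambda$. By the Chinese remainder theorem there are $x_1,\dots,x_n\in Q$ that reduce to all these bases at once. The module $E=Q/\sum Rx_i$ satisfies $E=(t-1)\nu_qE$ for every $q\,\|\,r$. Hence $E=\Psi E$.

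Let $y_1,\dots,y_m\in Q$ generate $E$, and let $e_1,\dots,e_m$ be the standard generators of $S^m$. We claim that the $N=n+m$ elements
\[
(x_i,0),\qquad(y_j,e_j)
\]
generate $Q'=Q\oplus S^m$. Their span contains $\Psi(y_j,e_j)=(\Psi y_j,0)$. Since $E=\Psi E$, it contains $Q$, and the claim follows.

Let $B$ be the Gram matrix of these generators and $Z$ the kernel of $R^N\to Q'$. Each $Q'_q$ has rank $N$, so $t$ has no eigenvalue of order $1$ or of prime power order on $Z$. Thus $t-1$ is invertible on $Z^*$. By (\ref{eq:gram}) it is invertible on $\coker B$, which means that $B(1)$ is unimodular.

By condition (b), $B$ lifts to a Hermitian matrix over $\Lambda$. Add the block ${\rm diag}(1,-1)$. Then $B(1)$ is odd and indefinite, so an integral change of basis makes it diagonal with entries $\pm1$. These operations do not change the discriminant form $D(Q')=D(Q)$. Now apply (F4), (F2) and (F1).
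\end{proof}

\subsection{Local lattices}

Fix a prime $p$. Let $\cP$ be the class of direct summands of finitely generated permutation $\bZ_p[C]$-modules. It is closed under duality. By Shapiro's lemma ${\rm Ext}^1(P,P')=0$ for $P,P'\in\cP$, since the first cohomology of a permutation lattice vanishes.

We use a theorem of Endo and Miyata \cite[Theorem 1.5]{EM}. Let $N$ be a $\bZ[C]$-module, free of finite rank over $\bZ$, with $H^1(U,N)=0$ for all subgroups $U$ of the cyclic group $C$. Then $N$ is a direct summand of a permutation module.

\begin{lemma}\label{lem:local}
Let $(T,b)$ be a $p$-primary Farber--Levine pairing with $t^r=1$. There is a $\bZ_p$-lattice $N\in\cP$ such that $D(N)\cong(T,b)$ and $t-1$ is invertible on $N$.
\end{lemma}

\begin{proof}
Choose a permutation $\bZ[C]$-module $P$ and a map $P\to T$ that is onto on $U$-fixed points for every subgroup $U$. Its kernel satisfies the hypothesis of the Endo--Miyata theorem. Tensoring with $\bZ_p$ gives an exact sequence
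\[
0\to N\to P\stackrel{\pi}{\to}T\to0,\qquad N,P\in\cP .
\]
Among all such sequences choose one with $P$ of minimal rank. Then no nonzero direct summand of $P$ lies in $N$. In particular the component of $P$ at the maximal ideal $(p,t-1)$ is zero, so $t-1$ is invertible on $P$ and on $N$.

Identify ${\rm Hom}(T,\bQ_p/\bZ_p)$ with $N^*/P^*$. The invariant bilinear form
\[
\theta(x,y)=b\bigl((1-t)^{-1}x,\,y\bigr)
\]
satisfies $\theta(x,y)+\theta(y,x)=b(x,y)$. It defines a map $P\to N^*/P^*$, which lifts to $N^*$ because ${\rm Ext}^1(P,P^*)=0$. Thus $\theta$ lifts to an invariant bilinear form $\beta:P\times P\to\bQ_p$. The symmetric form
\[
(x,y)=\beta(x,y)+\beta(y,x)
\]
lifts $b$. It defines a map $g:P\to N^*$ covering the isomorphism $T\to N^*/P^*$ given by $b$.

We claim that $g$ is an isomorphism. As ${\rm Ext}^1(N^*,N)=0$, the inverse of the isomorphism given by $b$ lifts to a map $g':N^*\to P$. Then $\pi g'g=\pi$. By Fitting's lemma $P=P'\oplus P''$, where $g'g$ is invertible on $P'$ and topologically nilpotent on $P''$. It follows that $\pi(P'')=0$, so $P''=0$ by minimality. Hence $g$ is a split injection between modules of equal rank, which proves the claim.

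The form is integral on $N$, and the claim says that $N^\#=P$. So $D(N)=P/N\cong(T,b)$.
\end{proof}

\section{Proof of the realization theorem}

\subsection{Necessity}

Suppose $T$ is the torsion submodule of $E=H_1(\Sigma_r(J))$, and let $q\,\|\,r$. The characteristic polynomial of $t$ on $E/T$ is a product of cyclotomic polynomials with value $1$ at $t=1$. After multiplication by a power of $t$ it is a knot polynomial $\chi$. By (F3) and Lemma \ref{lem:order},
\[
\Delta_JR_q=\chi\cdot\go(T_q).
\]
Since $\chi$ is not a zero divisor in $R_q$, the ideal $\go(T_q)$ is generated by the symmetric element $\Delta_J/\chi\in R_q$, which has augmentation $1$. If $q$ is even this element lies in $R_q^+$. In all cases it lifts to a knot polynomial, so $(P_q)$ holds.

\subsection{Sufficiency}

We construct a lattice as in Proposition \ref{prop:knot} in four steps. The hypothesis $(P_q)$ is used only in the last one.

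\bigskip
\noindent{\bf Step 1.} {\em Local lattices with a common character.}
Fix a prime $p$ and write $r=mp^a$ with $p\nmid m$. The ring $\bZ_p[C]$ is the product of its localizations at its maximal ideals $\gm$. For $0\leq j\leq a$ let $E(\gm,j)$ be the $\gm$-component of the permutation module $\bZ_p[t]/(t^{mp^j}-1)$. It is cyclic over a local ring, hence indecomposable. By the Krull--Schmidt theorem every module in $\cP$ is a direct sum of such modules.

Let $d$ be the order of $t$ in the residue field of $\gm$. The characters of $C$ belonging to $\gm$ have orders $dp^i$, and $E(\gm,j)$ contains exactly those with $i\leq j$, once each. The standard form on the permutation module restricts to a unimodular form on $E(\gm,j)$ if $\gm=\bar\gm$, and on $E(\gm,j)\oplus E(\bar\gm,j)$ otherwise. We call these the {\em standard summands}.

Let $N^{(p)}$ be the lattice given by Lemma \ref{lem:local} for $T^{(p)}$. It is zero for almost all $p$. Its character is self-dual, so it contains $E(\gm,j)$ and $E(\bar\gm,j)$ with the same multiplicity. Choose a positive integer $c$ greater than all these multiplicities, for all $p$. Put $n=c(r+1)$, and for $d\mid r$ put
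\[
n_d=\begin{cases}n&\mbox{if $d$ is $1$ or a prime power},\\ n-cd&\mbox{otherwise.}\end{cases}
\]
For $d\nmid r$ put $n_d=0$.

We want $E(\gm,j)$ to occur with multiplicity
\[
n_{dp^j}-n_{dp^{j+1}} .
\]
If $d>1$ this number is at least $c$. If $d=1$, that is, $\gm=(p,t-1)$, it is $0$ for $j<a$ and $n$ for $j=a$, and $N^{(p)}$ has no component at $\gm$. So we can reach these multiplicities by adding standard summands to $N^{(p)}$. The resulting lattice $Q^{(p)}\in\cP$ has the following properties.

\medskip
\noindent(i) $D(Q^{(p)})\cong T^{(p)}$.

\noindent(ii) Each character of order $d$ occurs in it $n_d$ times.

\noindent(iii) Its component at $(p,t-1)$ is free of rank $n$.

\noindent(iv) It is generated by $n$ elements, since each component has $n_d\leq n$ cyclic summands.

\bigskip
\noindent{\bf Step 2.} {\em A rational form.}
We look for a $\bQ[C]$-module $V=\bigoplus_{d\mid r}V(d)$ with an invariant form such that $V\otimes\bQ_p\cong Q^{(p)}\otimes\bQ_p$ for all $p$. Here $V(d)$ is the part killed by $\Phi_d(t)$.

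For $d=1$ the local forms all come from $n$ copies of the standard form on $\bQ[C]$. We take $V(1)=\langle r\rangle^n$.

For $d=2$, which occurs when $r$ is even, we first adjust the local lattices. Let $W_p$ be the $(-1)$-eigenspace of $Q^{(p)}\otimes\bQ_p$. Let $D_0$ be the product of the finitely many primes $p$ at which $\det W_p$ has odd valuation. At $p=2$, the square class of $\det W_2/D_0$ is one of $\pm1,\pm3$. Multiplying the form on one standard summand at $(2,t-1)$ by the local unit $t-1+t^{-1}$ multiplies $\det W_2$ by $-3$, and leaves the part with $d=1$ unchanged. So we may assume that $\det W_2=D$, where $D=\pm D_0$.

For odd $p$, the choice of $c$ ensures that $Q^{(p)}$ has a standard summand $E((p,t+1),0)\cong\bZ_p$. We multiply its form by a unit so that $\det W_p=D$. Properties (i)--(iv) are preserved.

Almost all $W_p$ contain a unimodular lattice and so have Hasse invariant $1$. Since $n\geq3$, there is a real form of rank $n$ whose determinant has the sign of $D$ and whose Hasse invariant makes the product over all places equal to $1$. By \cite[Chapter IV, Proposition 7]{Se} there is a rational form $V(2)$ with the localizations $W_p$.

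For $d\geq3$, invariant forms on $V(d)$ correspond under the trace to Hermitian forms over $\bQ(\zeta_d)$. Let $F$ be the maximal real subfield. At a finite place $v$ of $F$, such forms are classified by their rank and by their determinant in $F_v^\times$ modulo norms. The determinants prescribed by the $Q^{(p)}$ are trivial when $p\nmid r|T|$. By class field theory, a family of local classes, almost all trivial, comes from some $\delta\in F^\times$ exactly when an even number of them are nontrivial. We meet this condition by choosing the sign at one real place. Then $V(d)=\langle1,\dots,1,\delta\rangle$, of rank $n_d$, has the required localizations.

\bigskip
\noindent{\bf Step 3.} {\em A regular lattice.}
Choose a $C$-invariant lattice in $V$. It is unimodular at almost all primes. At the remaining primes, and at those dividing $r|T|$, replace its completion by a copy of $Q^{(p)}$. We obtain a lattice $Q$ whose completions lie in $\cP$ and satisfy (i)--(iv). In particular $D(Q)\cong(T,b)$.

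We check that $Q$ is regular of rank $n$. Let $q=\ell^k\,\|\,r$. At the prime $\ell$, only the component at $(\ell,t-1)$ survives in $Q_q$, and it is free of rank $n$ by (iii). At a prime $p\neq\ell$ the module $Q_q\otimes\bZ_p$ is torsion free, as are the coinvariants of any permutation module. The ring $R_q\otimes\bZ_p$ is a product of discrete valuation rings, and by (ii) the rank over each factor is $n$. This proves (a).

For (b), the generators of the summands at $(2,t-1)$ have Hermitian square $1$ or $t-1+t^{-1}$, up to a factor in $\bZ_2^\times$. In both cases the coefficient of the element of order $2$ is even.

\bigskip
\noindent{\bf Step 4.} {\em Conclusion.}
Fix $q\,\|\,r$ and let $\ga=\bigwedge^nQ_q$, an invertible $R_q$-module. The form $h$ descends to $Q_q$ and induces a Hermitian form $\det h$ on $\ga$. We compute the ideal generated by its values.

At a prime $p$, choose $n$ generators of $Q\otimes\bZ_p$, with Gram matrix $B_p$. They reduce to a basis of $Q_q\otimes\bZ_p$. In the sequence (\ref{eq:gram}) for $B_p$, the characteristic polynomial of $t$ on $Z^*$ is
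\[
\chi=\prod_{d\mid r}\Phi_d^{\,n-n_d}.
\]
It does not depend on $p$, and we normalize it to be a knot polynomial. By Lemma \ref{lem:order}, $\det B_p$ generates $\chi\cdot\go(T_q)$ at $p$. By $(P_q)$, the values of $\det h$ therefore generate the principal ideal $\chi\Delta R_q$. So
\[
h'=\frac{\det h}{\chi\Delta}
\]
is a nonsingular Hermitian form on $\ga$.

Let $\iota:R_q\to R$ send $t$ to $t^e$, where $e\equiv1\bmod q$ and $e\equiv0\bmod r/q$. Extending scalars along $\iota$ turns $(\ga,h')$ into a unimodular lattice $L(q)$. We have $L(q)_q\cong\ga$, while $L(q)_{q'}$ is free of rank $1$ for the other $q'\,\|\,r$.

The lattice $L(q)$ also satisfies (b). If $q$ is odd, the image of $\iota$ does not involve $t^{r/2}$. If $q$ is even, condition (b) for $Q$ shows that $B_2$ lifts to a Hermitian matrix over $\bZ_2[t,t^{-1}]$. Hence $\det B_2/\chi\Delta$ lies in $R_q^+$, and its coefficient of $t^{q/2}$ is even.

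The group ${\rm Pic}(R_q)$ is finite. Adding a suitable number of copies of $L(q)$ to $Q$ thus makes the determinant of $Q_q$ trivial, without changing the determinants of the other $Q_{q'}$. We do this for every $q\,\|\,r$. Over a one-dimensional Noetherian ring, a projective module of constant rank with trivial determinant is free. So Proposition \ref{prop:knot} applies, and Theorem \ref{th:main} is proved. \qed

\section{Fibered knots}

\subsection{Topological preliminaries}

We need two standard facts about an orientation preserving diffeomorphism $\varphi$ of a closed oriented $3$-manifold $M$.

First, suppose $M=M_1\#\cdots\#M_k\#g(S^1\times S^2)$, with the $M_i$ irreducible. Then $\varphi$ is a composite of diffeomorphisms of the summands, interchanges, spins and slides \cite{Mc1}. So $\varphi$ preserves the subgroup $\bigoplus H_1(M_i)$, which contains the torsion, and acts on it as some orientation preserving diffeomorphism of $\bigsqcup M_i$ does.

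Second, suppose the components of $M$ are irreducible and not flat. By geometrization, $\varphi$ is homotopic to a diffeomorphism that preserves a collar of the tori in the geometric decomposition, and whose return map on each remaining piece has finite order or preserves a Seifert fibration. For hyperbolic pieces this is Mostow--Prasad rigidity. See \cite[\S3]{Sc} for Seifert pieces, \cite{Mc2} for spherical manifolds, and \cite{Zi} for Sol manifolds, whose groups have trivial center and finite outer automorphism group.

In the Seifert pieces we cut out invariant neighborhoods of the singular fibers. In the periodic pieces we do the same for the closed curves with nontrivial stabilizer. Then $M$ is cut along tori into pieces of three types, which are permuted by $\varphi$.

\medskip
\noindent{\bf (A)} Solid tori and copies of $T^2\times I$.

\noindent{\bf (B)} Circle bundles over surfaces, with fiber preserving return map.

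\noindent{\bf (C)} Pieces with periodic return map, all of whose point stabilizers have order dividing $12$.

\medskip
The bound in (C) holds because the remaining singular arcs end on boundary tori. The return map of each cutting torus preserves its sides. It also has finite order on the homology of the torus, since it either comes from a periodic map or preserves two distinct slopes.

\subsection{Proof of Theorem \ref{th:fibered}}

Let $\zeta=\zeta_q$ and $\cO=\bZ[\zeta,1/6\ell]$, regarded as a $\Lambda$-algebra by $t\mapsto\zeta$. The prime above $\ell$ is principal, so $\cO$ and $\bZ[\zeta,1/6]$ have the same class group. If $\zeta^j\neq1$, then $1\pm\zeta^j$ are units of $\cO$.

A finitely generated $\cO$-module $E$ has a determinant class $[E]\in{\rm Cl}(\cO)$, which is additive in short exact sequences. It vanishes if $E$ is extended from $\bZ$. For finite $E$ it is the inverse of the class of the order ideal. As in Lemma \ref{lem:order}, when $t-1$ is invertible on $H_1(M)$ we have
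\[
[{\rm Tors}\,H_1(M)\otimes_\Lambda\cO]=[H_1(M)\otimes_\Lambda\cO].
\]
By (F1) we must show that this class is zero.

\bigskip
\noindent{\bf Step 1.} {\em Reduction to one orbit.}
By the first fact above, we may assume that $M$ consists of $d$ copies of an irreducible manifold, permuted cyclically by $\varphi$, and that $t-1$ is invertible on $H_1(M)$. If $q\mid d$, then $H_1(M)\otimes_\Lambda\cO$ is extended from $\bZ$. If $M$ is flat, the torsion of $H_1(M)$ is killed by a power of $6$. We may exclude both cases.

Let $X$ be the mapping torus of $\varphi$. We take homology with coefficients in $\cO$, twisted by the character $\rho:\pi_1X\to\langle t\rangle\to\cO^\times$. Since $q\nmid d$ and $t-1$ is invertible on $H_1(M)$, duality shows that $\zeta$ is not an eigenvalue of $\varphi$ on $H_*(M;\mathbb C)$. By the Wang sequence $H_*(X)$ is finite, and $H_1(X)=H_1(M;\bZ)\otimes_\Lambda\cO$.

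\bigskip
\noindent{\bf Step 2.} {\em Cutting along tori.}
The decomposition of $M$ cuts $X$ along closed $3$-manifolds $N$ into connected pieces $W$. Each $N$ is covered by a $3$-torus, with degree dividing $12$. By transfer, $H_*(N)=0$ if $\rho$ is nontrivial on $N$, and $H_*(N)$ is free otherwise. Since $H_*(X)$ is finite, the Mayer--Vietoris sequence gives
\[
0\to\bigoplus H_1(N)\to\bigoplus H_1(W)\to H_1(X)\to0 .
\]
It also shows that each map $H_2(\partial W)\to H_2(W)$ has finite cokernel. It remains to prove that $[H_1(W)]=0$ for every piece.

\bigskip
\noindent{\bf Step 3.} {\em The pieces.}
If $\rho$ is trivial on $W$, then $H_1(W)$ is extended from $\bZ$. Suppose it is nontrivial. For type (A), transfer again gives $H_*(W)=0$.

For types (B) and (C), $W$ is foliated by circles, with multiplicities dividing $12$, and the leaf space $Y$ is a compact $3$-manifold. In type (B), $Y$ is the mapping torus of the base surface. In type (C), it is the quotient of the piece by its return map. If $\rho$ is nontrivial on the generic leaf, then every leaf is acyclic and $H_*(W)=0$.

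Otherwise $\rho$ is trivial on every leaf, because $\ell\geq5$, and it descends to a nontrivial character of $\pi_1Y$. Let $w$ be the orientation character of $Y$, which is also that of the leaves. The multiplicities are invertible in $\cO$, so there is a Gysin sequence
\[
H_2(W)\to H_2(Y)\to H_0(Y;\cO^w)\to H_1(W)\to H_1(Y)\to0 .
\]
The middle group is killed by a unit $1\pm\zeta^j$. Hence $H_1(W)\cong H_1(Y)$, and $H_2(\partial Y)\to H_2(Y)$ has finite cokernel.

This cokernel embeds in $H_2(Y,\partial Y)\cong H^1(Y;\cO^w)$. That group is torsion free, because $H^0(Y;(\bQ(\zeta)/\cO)^w)=0$. Also $H_3(Y,\partial Y)\cong H^0(Y;\cO^w)=0$. Therefore $H_2(Y)\cong H_2(\partial Y)$, which is free. Finally $H_0(Y)=H_3(Y)=0$. The cellular chain modules of $Y$ are free, so additivity gives
\[
[H_1(W)]=[H_1(Y)]=[H_2(Y)]=0 .
\]
This proves the first assertion.

\bigskip
\noindent{\bf Step 4.} {\em Examples.}
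Take $q=163$, and let $F$ be the maximal real subfield of $\bQ(\zeta)$. Its cubic subfield has class number $4$ \cite{Sh}, and $F$ is totally ramified over that subfield at $163$. So ${\rm Cl}(F)\neq0$, and $F$ has infinitely many nonprincipal primes $\gp$ of degree one. They stay nonprincipal in $\bZ[\zeta]$ by \cite[Theorem 4.14]{Was}. They also stay nonprincipal in $\bZ[\zeta,1/6]$, since $2$ and $3$ are primitive roots modulo $163$ and so generate prime ideals.

Let $p$ be the prime below $\gp$, and set
\[
T=\bZ[\zeta]/\gp\bZ[\zeta]\cong(\bZ/p)^2,\qquad t=\zeta,\qquad b(x,y)=\tfrac1p\,{\rm Tr}_{T/\mathbb F_p}(x\bar y).
\]
This is a Farber--Levine pairing with order ideal $\gp\bZ[\zeta]$. By the first assertion it is the pairing of no fibered $2$-knot. \qed

\section{Final comments}

For an odd prime $\ell$, condition $(P_\ell)$ says exactly that the order ideal of $T/\Phi_\ell(t)T$ in $\bZ[\zeta_\ell]$ is principal; see the Appendix. So when $t$ has order $163$ our two theorems match: a pairing comes from a fibered knot if and only if it comes from a twist spin, and if and only if this ideal is principal.

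What remains of the question in the Introduction is whether the pairings that fail some $(P_q)$ can be realized by other knots. For the examples above, such a knot would have to be non-fibered. We have also made no attempt to prescribe the torsion free part of the Alexander module, which in our construction usually has large rank.

\appendix
\section{Proof of Corollary \ref{cor:small}}

Connected sums of fibered knots are fibered, and their pairings add. The decomposition of $T$ by primes and by the orders of the eigenvalues is orthogonal. So we may assume that $T$ is $p$-primary and that all eigenvalues have the same order $d$. Then $t$ has order $r=dp^a$, and for $q\,\|\,r$ we have $T_q=0$ unless $q=d$. By Theorem \ref{th:main}, we need only verify $(P_q)$ when $d=q=\ell^k$ is a prime power.

For $q=2$, take $\Delta=1+y(t-2+t^{-1})$, with $y\in\bZ$ chosen so that $1-4y=\pm|T_2|$.

Suppose $q>2$. Let $x=\zeta_q+\zeta_q^{-1}$, let $F=\bQ(x)$, and let $\gl$ be the prime of $\bZ[x]$ above $\ell$. The ideal $\go(T_q)$ is supported on the factor $\bZ[\zeta_q]$. It is invariant under conjugation, because $T_q$ is dual to the kernel of $t^q-1$ on $T$, and this kernel has the same composition factors as $T_q$. Being prime to $\ell$, it is extended from an ideal $\ga$ of $\bZ[x]$.

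Let $g$ be the monic integer polynomial whose roots are the distinct numbers $\xi+\xi^{-1}$ with $\xi^{q/\ell}=1$. It has degree $m=\lfloor q/2\ell\rfloor+1$. Each factor $x-\xi-\xi^{-1}$ generates $\gl$, so $g(x)$ generates $\gl^m$. Suppose $\ga$ is trivial in the ray class group $G$ of $F$ with modulus $\gl^m$. Then it has a generator $1+g(x)y(x)$, for an integer polynomial $y$, and
\[
\Delta=1+g(t+t^{-1})\,y(t+t^{-1})
\]
is a knot polynomial that verifies $(P_q)$. Since $G$ is finite, this proves (b).

The real cyclotomic units map onto $(\bZ[x]/\gl)^\times$. So the kernel of $G\to{\rm Cl}(F)$ is an $\ell$-group, and it is trivial when $k=1$. With \cite[Theorem 4.14]{Was}, this gives the description of $(P_\ell)$ stated in the last section.

For $q\leq151$ the field $F$ has class number one \cite{Mi1,Mi2}. This settles the case $k=1$. If $k>1$, then $\ell\leq11$, so $\ell$ is regular and $F$ is $\ell$-rational \cite[Chapter IV, \S3]{Gr}. Thus the only totally real cyclic extension of $F$ of degree $\ell$ that is unramified outside $\ell$ is the maximal real subfield of $\bQ(\zeta_{q\ell})$. Its conductor over $F$ is $\gl^{\lfloor q/2\rfloor+1}$, which does not divide $\gl^m$. Hence $G$ is trivial, and $(P_q)$ holds.

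Finally, suppose $t$ has an eigenvalue of prime power order $q>151$, so that $q\geq157$. Let it lie in the field $\Lambda/\gm$ with $p^f$ elements. If $\gm=\bar\gm$, then $q$ divides $p^{f/2}+1$, so $|T|\geq p^f\geq156^2$. Otherwise both $\Lambda/\gm$ and $\Lambda/\bar\gm$ are composition factors of $T$, and $|T|\geq158^2$. This proves (a). \qed

\begin{thebibliography}{99}

\bibitem{BT} E. Bayer-Fluckiger, L. Taelman, {\em Automorphisms of even unimodular lattices and equivariant Witt groups}, J. Eur. Math. Soc. 22 (2020).

\bibitem{Da} J. F. Davis, {\em The homology of cyclic and irregular dihedral coverings branched over homology spheres}, Math. Ann. 301 (1995).

\bibitem{EM} S. Endo, T. Miyata, {\em On a classification of the function fields of algebraic tori}, Nagoya Math. J. 56 (1975).

\bibitem{Fa} M. Farber, {\em Duality in an infinite cyclic covering and even-dimensional knots}, Math. USSR Izv. 11 (1977).

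\bibitem{Gr} G. Gras, {\em Class Field Theory: From Theory to Practice}, Springer, 2003.

\bibitem{Le1} J. Levine, {\em A characterization of knot polynomials}, Topology 4 (1965).

\bibitem{Le2} J. Levine, {\em Knot modules. I}, Trans. Amer. Math. Soc. 229 (1977), 1--50.

\bibitem{Mc1} D. McCullough, {\em Mappings of reducible $3$-manifolds}, Banach Center Publ. 18 (1986).

\bibitem{Mc2} D. McCullough, {\em Isometries of elliptic $3$-manifolds}, J. London Math. Soc. 65 (2002).

\bibitem{Mi1} J. C. Miller, {\em Class numbers of real cyclotomic fields of composite conductor}, LMS J. Comput. Math. 17 (2014).

\bibitem{Mi2} J. C. Miller, {\em Real cyclotomic fields of prime conductor and their class numbers}, Math. Comp. 84 (2015).

\bibitem{Ro} D. Rolfsen, {\em A surgical view of Alexander's polynomial}, Lecture Notes in Math. 438, Springer, 1975.

\bibitem{Sc} P. Scott, {\em The geometries of $3$-manifolds}, Bull. London Math. Soc. 15 (1983).

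\bibitem{Se} J.-P. Serre, {\em A Course in Arithmetic}, Springer, 1973.

\bibitem{Sh} D. Shanks, {\em The simplest cubic fields}, Math. Comp. 28 (1974).

\bibitem{St} P. M. Strickland, {\em Twist-spun knots}, Ph.D. thesis, Durham University, 1984.

\bibitem{Wa} C. T. C. Wall, {\em Quadratic forms on finite groups, and related topics}, Topology 2 (1963).

\bibitem{Was} L. C. Washington, {\em Introduction to Cyclotomic Fields}, 2nd edition, Springer, 1997.

\bibitem{Ze} E. C. Zeeman, {\em Twisting spun knots}, Trans. Amer. Math. Soc. 115 (1965).

\bibitem{Zi} B. Zimmermann, {\em Das Nielsensche Realisierungsproblem f\"ur hinreichend gro{\ss}e $3$-Mannigfaltigkeiten}, Math. Z. 180 (1982).

\end{thebibliography}

\end{document}
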